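\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,float}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sg}{sg}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

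\title{The Optimal Exponent for Dequantizing\\ Spectral Sum Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the exponent of classical spectral sum estimation for sparse matrices. Let $A$ be an $s$-sparse Hermitian matrix of dimension $N$, and let $f$ be approximated by a polynomial of degree $d$ on an interval containing its spectrum. Edenhofer, Hasegawa and Le~Gall estimate $\tr[f(A)]/N$ in time roughly $s^d$, and the best known query lower bound is roughly $(s/2)^{d/16}$. We give a classical algorithm with additive error $\varepsilon$ that runs in time $s^{d/4+O(1)}\poly(\log N,d,1/\varepsilon)$ for bounded $f$. For an $\varepsilon$-relative approximation of the log-determinant at condition number $\kappa$, we lower the exponent of $s$ from $O(\sqrt\kappa\log(\kappa/\varepsilon))$ to $\frac18\kappa^{1/2-\varepsilon/4}\log(8/\varepsilon)+3$.

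We then prove unconditionally that the constant $1/4$ is optimal. For every continuous $f$ of $\varepsilon$-approximate degree $d$, additive error $\varepsilon/(2d)$ requires $\Omega((s/8)^{d/4-1})$ adaptive queries. For the Chebyshev polynomial $T_d$, error $1/2$ already requires this many. Consequently, for large $s$ and $\kappa$ and at high accuracy, the classical query complexity of the log-determinant is $s^{(1/8+o(1))\sqrt\kappa\log(1/\varepsilon)}$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Let $A\in\C^{N\times N}$ be Hermitian with eigenvalues $\lambda_1,\dots,\lambda_N$. A spectral sum is a quantity of the form
\[
  \tr[f(A)]=\sum_{i=1}^N f(\lambda_i).
\]
The choices $f(x)=\log x$, $e^{-\beta x}$, $x^r$ and $1/x$ give the log-determinant, the partition function, the trace of a power and the trace of the inverse.

Stochastic trace estimators such as \cite{HMS15} read all of $A$. If $A$ has at most $s$ nonzero entries per row and condition number $\kappa$, quantum algorithms estimate its log-determinant in time $\poly(\log N,s,\kappa,1/\varepsilon)$ \cite{LS20,GLM25}. Edenhofer, Hasegawa and Le~Gall \cite{EHL25} showed that the polylogarithmic dependence on $N$ can be kept classically. They replace $f$ by a polynomial $p$ of degree $d$, sample an index $i$, and compute $p(A)(i,i)$ from the closed walks at $i$, at a cost of $s^d$ per sample. Related estimators appear in \cite{CKSV18,AGSS23,GLG23}. The authors of \cite{EHL25} also proved $\mathsf{DQC1}$-hardness for polynomially large spectral parameters. They asked whether the dependence on $d$ can be improved, in particular when $\kappa$ is polylogarithmic in $\log N$.

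Some exponential dependence on $d$ is known to be necessary. Let $d$ now be the approximate degree of $f$. For a single entry of $f(A)$, Montanaro and Shao \cite{MS24} proved a query lower bound of $\widetilde\Omega((s/2)^{(d-1)/6})$ and an upper bound of $O(s^{d-1})$. For the normalized trace, Ji, Li, Shao, Wang and Zhang \cite{JLSWZ26} proved a lower bound of $\widetilde\Omega((s/2)^{(d-4)/16})$. They assume that the best approximation errors of $f$ satisfy $E_d<E_{d-1}/2$, and report in an added note that Lipschitz continuity can replace this assumption. Their bound rests on a construction of Shepherd \cite{She09}, which Zhang and Shao \cite{ZS26} analyzed for adaptive randomized algorithms. For unweighted graphs, Li, Liao and Yang \cite{LLY26} showed that the $2^{O(1/\varepsilon)}$-query spectral density algorithm of \cite{CKSV18} is optimal up to the constant in the exponent.

For large $s$, these results place the cost of a spectral sum between $s^{d/16}$ and $s^d$. We improve both ends and show that the answer is $s^{d/4}$.

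\subsection{Our results}

Throughout, $N=2^n$, logarithms are natural, and $O^*(\cdot)$ hides factors that are polynomial in $n$ or polylogarithmic in the other parameters. Our first result takes a fourth root of the exponential factor in the main algorithm of \cite{EHL25}.

\begin{theorem}[Informal version of Theorem~\ref{thm:sparse}]
Suppose that $f$ is within $\varepsilon$ of a given degree-$d$ polynomial on an interval $I$, and that $|f|\le f_{\max}$ there. For an $s$-sparse Hermitian matrix $A$ with spectrum in $I$, a classical algorithm computes, with high probability,
\[
  \frac1{2^n}\tr[f(A)]\pm2\varepsilon
  \qquad\text{in time}\qquad
  O^*\!\left(s^{\lceil d/4\rceil+2}\,d^5f_{\max}^2/\varepsilon^2\right).
\]
\end{theorem}

For the log-determinant with relative error, the running time in \cite{EHL25} is $O^*(s^{O(\sqrt\kappa\log(\kappa/\varepsilon))})$. Here we also change the approximating polynomial, which lowers the order of growth of the exponent.

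\begin{corollary}[Informal version of Corollary~\ref{cor:logdet}]
If the spectrum of $A$ lies in $[1/\kappa,1-1/\kappa]$, an $\varepsilon$-relative approximation of $\log\det(A)$ can be computed in time
\[
  O^*\!\left(s^{\frac18\kappa^{1/2-\varepsilon/4}\log(8/\varepsilon)+3}\poly(\kappa/\varepsilon)\right).
\]
\end{corollary}

For fixed $\varepsilon$, the exponent thus drops from $O(\sqrt\kappa\log\kappa)$ to $O(\kappa^{1/2-\varepsilon/4})$.

The second algorithm of \cite{EHL25} treats $k$-local Hamiltonians of total interaction strength at most $1$ in time $O^*(2^{kd}\|p\|_1^2/\varepsilon^2)$, where $\|p\|_1$ is the coefficient norm of the approximating polynomial. Our method applies to this setting as well.

\begin{theorem}[Informal version of Theorem~\ref{thm:local}]
For such Hamiltonians, the normalized spectral sum can be estimated in time $O^*(2^{k(\lceil d/4\rceil+2)}d^5\|p\|_1^2/\varepsilon^2)$.
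\end{theorem}

We next show that for sparse matrices the constant $1/4$ cannot be lowered.

\begin{theorem}[Informal version of Theorem~\ref{thm:lower}]
Let $s\ge9$, and let $f$ be any continuous function on $I$ with $\varepsilon$-approximate degree $d\ge4$. For large enough $n$, every classical algorithm that estimates $2^{-n}\tr[f(A)]$ to additive error $\varepsilon/(2d)$ makes at least
\[
  \tfrac13\,(s/8)^{d/4-1}
\]
queries. The same bound holds for error $E_{d-1}/2-E_d$ when this number is positive. In particular, it holds for $f=T_d$ and error $1/2$.
\end{theorem}

Hence no bound of the form $s^{\gamma d+O(1)}\,C(d,\varepsilon)\poly(n)$ is possible with $\gamma<1/4$, for any function $C$. Both of our bounds extend to entries of $f(A)$, so the exponent for the problem of \cite{MS24} is also $1/4$. Table~\ref{tab:summary} compares the results.

\begin{corollary}[Informal version of Corollary~\ref{cor:tight}]
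When $s,\kappa\to\infty$ and $\varepsilon=\kappa^{-\omega(1)}$, the classical query complexity of the log-determinant and of the trace of the inverse is
\[
  s^{(1/8+o(1))\sqrt\kappa\log(1/\varepsilon)}.
\]
For $\kappa\le\polylog(n)$ and $\varepsilon=1/n$, both problems need $s^{\Omega(\sqrt\kappa\log n)}$ queries.
\end{corollary}

The last statement shows that, for these two problems, the quasipolynomial running times of \cite{EHL25} in the intermediate regime cannot be made polynomial by any algorithm that sees the matrix only through queries.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c|c}
\hline
\textbf{problem} & \textbf{previous work} & \textbf{this paper}\\
\hline\hline
spectral sum, upper bound & $s^d$ \cite{EHL25} & $s^{d/4}$\\
spectral sum, lower bound & $(s/2)^{d/16}$ \cite{JLSWZ26} & $(s/8)^{d/4}$\\
\hline
entry of $f(A)$, upper bound & $s^d$ \cite{GLG23,MS24} & $s^{d/4}$\\
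entry of $f(A)$, lower bound & $(s/2)^{d/6}$ \cite{MS24} & $(s/8)^{d/4}$\\
\hline
relative log-determinant & $s^{O(\sqrt\kappa\log(\kappa/\varepsilon))}$ \cite{EHL25} & $s^{\frac18\kappa^{1/2-\varepsilon/4}\log(8/\varepsilon)}$\\
$k$-local Hamiltonians & $2^{kd}\|p\|_1^2$ \cite{EHL25} & $2^{kd/4}\|p\|_1^2$\\
\hline
\end{tabular}
\caption{Exponential factors in the classical bounds. Factors polynomial in $n$, $s$, $2^k$, $d$, $\kappa$ and $1/\varepsilon$ are omitted. The accuracies at which our lower bounds hold are listed in Theorem~\ref{thm:lower}.}
\label{tab:summary}
\end{table}

\subsection{Our techniques}

\subsubsection*{Our classical algorithms}

We halve the degree twice. The first halving is the familiar meet-in-the-middle argument: an entry of a degree-$t$ polynomial in $A$ is an inner product of two vectors with about $s^{t/2}$ nonzero coordinates each.

For the second halving, we express $p(A)(i,i)$ through an inner product $\langle v,u\rangle$, where $u$ and $v$ are columns of polynomials of degree $d/2$. We never write these vectors down. By the first halving, any one of their coordinates costs $s^{d/4}$. If we could sample $x$ with probability proportional to $|u(x)|^2$, a few coordinates would suffice, by the usual estimator of dequantization \cite{VdN11,Tan19}.

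The difficulty is to obtain such samples from coordinate queries alone. Bravyi, Gosset and Liu \cite{BGL22} gave reductions of this kind for unitary circuits and for certain gapped ground states; see also \cite{BCGL23}. Their work suggested our approach, but a polynomial of a sparse Hermitian matrix does not come as a circuit of sparse unitaries, and we have no spectral gap. We instead run a reversible random walk on the graph of $A$, with conductances built from the vectors $T_t(A)e_i$, and sum over its excursions from $i$. The estimator is unbiased, and its variance is controlled by a Poincar\'e inequality. We prove that inequality by commuting a diagonal matrix through the Chebyshev recurrence.

\subsubsection*{The query lower bound}

As in \cite{JLSWZ26}, we place $m$ sparse orthogonal matrices along a weighted cycle. If their product is $\sigma\Id$ with $\sigma=\pm1$, the spectrum depends only on $\sigma$ and the weights. Our contribution is a family of $b$-sparse orthogonal matrices for which finding $\sigma$ requires a collision in a set of size $b^{m/2}$. The birthday bound then gives $b^{m/4}$. The matrices are convolutions over $\F_2^k$ whose eigenvalues are quadratic phases, chosen so that the quadratic terms cancel in the product.

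The closest earlier construction is that of \cite{LLY26}, who hide a random self-dual code in a quotient of the hypercube. We likewise hide a Lagrangian subspace. Our signed, layered version makes the sparsity and the degree independent parameters and works for every $f$. The analysis compares a real oracle with an ideal one up to the first collision. This is a standard method \cite{Sho97}, used also in \cite{LLY26,ZS26}.

It remains to choose the weights of the cycle. Tridiagonal and periodic Jacobi matrices were obtained from best polynomial approximations in \cite{MS24} and \cite{JLSWZ26}, respectively. Building on their idea, we give a direct construction that needs only the continuity of $f$.

\subsection{Open questions}

Our bounds have bases $s$ and $s/8$, so they do not determine the growth rate in $d$ for a fixed small $s$. For general $f$, the lower bound also loses a factor $2d$ in the accuracy. In particular, we do not determine the complexity of the log-determinant at constant $\varepsilon$ and large $\kappa$. Finally, our lower bounds concern queries, and they do not apply to local Hamiltonians whose terms are given explicitly.

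\subsection{Organization of this paper}

Section~\ref{sec:prelim} fixes notation and the access models. Section~\ref{sec:alg} contains the algorithms and Section~\ref{sec:lower} the lower bound. Two lemmas from approximation theory are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and norms}

We write $A(x,y)$ for matrix entries, $e_x$ for standard basis vectors, and $\langle v,u\rangle=\sum_x\overline{v(x)}u(x)$. The norm $\|\cdot\|$ is the Euclidean norm of a vector or the operator norm of a matrix. The \emph{graph} of a Hermitian matrix $A$ has an edge $\{x,y\}$, written $x\sim y$, whenever $x\ne y$ and $A(x,y)\ne0$.

The letter $I$ denotes a compact interval of positive length. For $f$ continuous on $I$, let
\[
  E_d=E_d(f):=\min_{\deg p\le d}\ \max_{x\in I}|f(x)-p(x)|.
\]
The \emph{$\varepsilon$-approximate degree} of $f$ is the least $d$ with $E_d\le\varepsilon$. For a polynomial $p$, $\|p\|_1$ is the sum of the absolute values of its monomial coefficients.

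\subsection{Probabilistic and analytic tools}

\begin{fact}[Median of means]\label{fact:mom}
Let $Y$ be a real random variable with variance at most $V$ that can be sampled in expected time at most $C$. For $0<\varepsilon\le\sqrt V$, one can compute $\E[Y]\pm\varepsilon$ with probability $1-\delta$ in worst-case time $O(CV\log(2/\delta)/\varepsilon^2)$.
\end{fact}

Indeed, average $T=\lceil8V/\varepsilon^2\rceil$ samples and abort after time $8CT$. By the inequalities of Chebyshev and Markov, this succeeds with probability at least $3/4$. Then take a median of independent runs.

The Chebyshev polynomials $T_j$ and $U_j$ both satisfy the recurrence $P_{j+1}=2xP_j-P_{j-1}$, with $T_0=U_0=1$, $T_1=x$ and $U_1=2x$. On $[-1,1]$ we have $|T_j|\le1$ and $|U_j|\le j+1$. Moreover,
\begin{equation}\label{eq:product}
  2T_aT_b=T_{a+b}+T_{|a-b|}.
\end{equation}
If $p=\sum_jc_jT_j$ is bounded by $B$ on $[-1,1]$, Parseval's identity gives $\sum_{j\ge1}c_j^2\le2B^2$. The Chebyshev coefficients of a function on $I$ are defined by mapping $I$ affinely onto $[-1,1]$.

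\begin{fact}[Equioscillation, see \cite{Riv69}]\label{fact:equi}
Let $f$ be continuous on $I$, and let $p$ be its best approximation of degree at most $m-1$. There are points $x_0<\dots<x_m$ in $I$ at which $f-p$ takes the values $\pm E_{m-1}$ with alternating signs.
\end{fact}

\subsection{Matrix-access models}

We use the models of \cite{EHL25}. Running times count arithmetic operations, and approximating polynomials are given by their coefficients.

\begin{definition}[Sparse access]
Sparse access to an $s$-sparse Hermitian matrix $A\in\C^{2^n\times2^n}$ provides, in time $\poly(n)$, any specified entry, as well as the position and value of the $l$-th nonzero entry of any specified row.
\end{definition}

For lower bounds we grant the algorithm \emph{row queries}, which return an entire row at unit cost. One row query answers any sparse-access query.

\begin{definition}[Local Hamiltonian]
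A $k$-local Hamiltonian on $n$ qubits is a sum $H=\sum_aH_a$ of $\poly(n)$ explicitly given Hermitian terms, each acting on at most $k$ qubits. Its total interaction strength is $\sum_a\|H_a\|$.
\end{definition}

\section{Faster classical algorithms for spectral sum estimation}\label{sec:alg}

We first describe an estimator for inner products. We then apply it to sparse matrices and to local Hamiltonians.

\subsection{An inner-product estimator based on excursions}

Let $G$ be a finite simple graph of maximum degree at most $D$, with a root $i$. Let $w$ be a nonnegative function on its vertices with $w(i)\ge1$, and put $W=\sum_xw(x)$. For $x\sim y$ and for a real function $g$ on the vertices, define
\[
  c(x,y)=w(x)+w(y),\qquad
  \mu(x)=\sum_{y\sim x}c(x,y),\qquad
  \cE(g)=\sum_{\{x,y\}\in G}c(x,y)\,(g(x)-g(y))^2 .
\]
The associated random walk moves from $x$ to $y\sim x$ with probability $c(x,y)/\mu(x)$.

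\begin{definition}
A vector $u$ has \emph{Poincar\'e constant} $\Lambda$ with respect to $(G,i,w)$ if
\begin{equation}\label{eq:poincare}
  \sum_xg(x)^2|u(x)|^2\le\Lambda\,\cE(g)
  \qquad\text{for all real $g$ with $g(i)=0$.}
\end{equation}
\end{definition}

\begin{algorithm}[H]
\caption{Excursion-based estimator}\label{alg:exc}
\begin{algorithmic}[1]
\Statex \textbf{Input:} a root $i$ and query access to $G$, $w$ and two vectors $u,v$.
\Statex \textbf{Output:} an unbiased estimate of $\Re\langle v,u\rangle$.
\State Write $\phi(x):=\Re[\overline{v(x)}u(x)]$
\If{$i$ has no neighbor} \Return $\phi(i)$ \EndIf
\State Set $R\gets\lceil\mu(i)\rceil$
\For{$r=1,\dots,R$}
  \State Run the walk $X_0=i,X_1,X_2,\dots$ until the first time $\tau\ge1$ with $X_\tau=i$
  \State Set $S_r\gets\sum_{t=1}^{\tau-1}\phi(X_t)/\mu(X_t)$
\EndFor
\State \Return $Y:=\phi(i)+\frac{\mu(i)}{R}(S_1+\dots+S_R)$
\end{algorithmic}
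\end{algorithm}

Each step lists the neighbors of one vertex, evaluates $w$ at no more than $D+1$ vertices, and evaluates $u$ and $v$ once.

\begin{lemma}\label{lem:exc}
If $u$ has Poincar\'e constant $\Lambda$, the output of Algorithm~\ref{alg:exc} satisfies
\[
  \E[Y]=\Re\langle v,u\rangle,\qquad \Var[Y]\le2\Lambda\|v\|^2 .
\]
The expected total number of steps is at most $4DW$.
\end{lemma}

\begin{proof}
Let $C$ be the set of vertices reachable from $i$ along edges with $c>0$. The indicator of the complement of $C$ has $\cE=0$, so \eqref{eq:poincare} shows that $u$ vanishes outside $C$. This settles the case where $i$ has no neighbor. Otherwise $\mu(i)\ge1$, and hence $\mu(i)\le R\le2\mu(i)$.

\emph{Expectation and length.} The walk on $C$ is finite and irreducible, so $\tau$ has geometric tails and all sums below converge absolutely. Let $P$ be its transition matrix restricted to $C'=C\setminus\{i\}$. Let $\nu(x)=c(i,x)/\mu(i)$ be the law of $X_1$, with $c=0$ on non-edges. For $x\in C'$, symmetry of $c$ gives
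\[
  \mu(x)=\mu(i)\nu(x)+\sum_{y\in C'}\mu(y)P(y,x).
\]
The expected number of visits to $x$ in one excursion is therefore
\begin{equation}\label{eq:visits}
  \bigl(\nu(\Id-P)^{-1}\bigr)(x)=\mu(x)/\mu(i),
\end{equation}
which is the classical occupation formula \cite{AF02}. It follows that $\mu(i)\E[S_r]=\sum_{x\in C'}\phi(x)$, and so $\E[Y]=\Re\langle v,u\rangle$. It also follows that $\E[\tau]=\sum_{x\in C}\mu(x)/\mu(i)\le2DW/\mu(i)$, which gives the bound on the number of steps.

\emph{Variance.} Put $F=\phi/\mu$ and $g=(\Id-P)^{-1}F$ on $C'$, and extend $g$ by zero. Then $g(x)$ is the expected sum of $F$ along the walk started at $x$, before it hits $i$. We have
\[
  S_r^2\le2\sum_{1\le t<\tau}F(X_t)\sum_{t\le t'<\tau}F(X_{t'}),
\]
because the right side exceeds the left by $\sum_tF(X_t)^2$. The Markov property and \eqref{eq:visits} give
\begin{equation}\label{eq:second}
  \E[S_r^2]\le\frac2{\mu(i)}\sum_x\phi(x)g(x).
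\end{equation}
The equation $(\Id-P)g=F$ says that $\sum_{y\sim x}c(x,y)(g(x)-g(y))=\phi(x)$ for $x\in C'$. Multiply it by $g(x)$ and sum over $x$. By Cauchy--Schwarz and \eqref{eq:poincare},
\[
  \cE(g)=\sum_x\phi(x)g(x)\le\|v\|\sqrt{\Lambda\,\cE(g)} .
\]
Hence $\sum_x\phi(x)g(x)\le\Lambda\|v\|^2$. Together with \eqref{eq:second}, this yields
\[
  \Var[Y]\le\frac{\mu(i)^2}{R}\cdot\frac{2\Lambda\|v\|^2}{\mu(i)}\le2\Lambda\|v\|^2.\qedhere
\]
\end{proof}

In both applications, we verify \eqref{eq:poincare} with the following commutator bound. We write $M_g=\diag(g)$.

\begin{lemma}\label{lem:comm}
Let $B$ be Hermitian with $\|B\|\le1$, and suppose that its graph is contained in $G$. For every vector $z$ and every real $g$,
\[
  \|[M_g,B]z\|^2\le\sum_{\{x,y\}\in G}\bigl(|z(x)|^2+|z(y)|^2\bigr)(g(x)-g(y))^2 .
\]
\end{lemma}

\begin{proof}
Coordinate $x$ of $[M_g,B]z$ equals $\sum_{y\sim x}B(x,y)(g(x)-g(y))z(y)$. Each row of $B$ has Euclidean norm at most $1$. By Cauchy--Schwarz, the squared modulus of this coordinate is at most $\sum_{y\sim x}(g(x)-g(y))^2|z(y)|^2$. Now sum over $x$.
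\end{proof}

\subsection{An algorithm for sparse matrices}

Mapping $I$ affinely onto $[-1,1]$ does not change the graph of $A$. In the next two lemmas we therefore assume that $\|A\|\le1$ and that the graph $G$ of $A$ has maximum degree at most $s$, where $s\ge2$.

\begin{lemma}[Meet in the middle]\label{lem:mitm}
Given indices $x,y$ and an integer $h\ge1$, all entries $T_t(A)(y,x)$ with $t\le h$ can be computed in time $O^*(s^{\lceil h/2\rceil})$.
\end{lemma}

\begin{proof}
The vector $T_a(A)e_x$ is supported within distance $a$ of $x$, so it has at most $2s^a$ nonzero coordinates. The recurrence produces it from its two predecessors in time $O^*(s^a)$. Compute these vectors, for both $x$ and $y$, for all $a\le\lceil h/2\rceil$. By \eqref{eq:product},
\[
  T_t(A)(y,x)=2\bigl\langle T_{\lfloor t/2\rfloor}(A)e_y,\;T_{\lceil t/2\rceil}(A)e_x\bigr\rangle-T_{t\bmod2}(A)(y,x).
\]
The costs form a geometric series.
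\end{proof}

\begin{lemma}[Poincar\'e inequality for Chebyshev vectors]\label{lem:cheb}
Fix an index $i$ and $h\ge1$. Let $u_t=T_t(A)e_i$ and $w(x)=\sum_{t=0}^{h-1}|u_t(x)|^2$. Then $w(i)\ge1$, $W\le h$, and $u_h$ has Poincar\'e constant $4h^3$.
\end{lemma}

\begin{proof}
The first two claims follow from $u_0=e_i$ and $\|u_t\|\le1$. Let $g(i)=0$ and put $z_t=M_gu_t$. Define $\xi_0=[M_g,A]u_0$ and $\xi_t=2[M_g,A]u_t$ for $t\ge1$. Multiplying the Chebyshev recurrence by $M_g$ gives
\[
  z_0=0,\qquad z_1=\xi_0,\qquad z_{t+1}=2Az_t-z_{t-1}+\xi_t .
\]
By induction, $z_h=\sum_{t=0}^{h-1}U_{h-1-t}(A)\,\xi_t$. Each matrix $U_{h-1-t}(A)$ has norm at most $h$. Therefore
\[
  \|z_h\|^2\le\Bigl(2h\sum_{t<h}\|[M_g,A]u_t\|\Bigr)^2
  \le4h^3\sum_{t<h}\|[M_g,A]u_t\|^2\le4h^3\cE(g),
\]
where the last step is Lemma~\ref{lem:comm} summed over $t$.
\end{proof}

These two lemmas give an estimator for polynomials.

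\begin{lemma}\label{lem:poly}
Let $A$ be an $s$-sparse Hermitian matrix with spectrum in $I$, given by sparse access, where $s\ge2$. Let $p$ be a real polynomial of degree $d\ge1$ with $|p|\le B$ on $I$, and let $0<\varepsilon\le B$. One can compute $2^{-n}\tr[p(A)]\pm\varepsilon$ with probability $1-\delta$ using
\[
  O\!\left(s^{\lceil d/4\rceil+2}\,d^5B^2\log(2/\delta)/\varepsilon^2\right)
\]
queries, and in time $O^*$ of the same quantity. The same holds for any given entry $p(A)(j,i)$.
\end{lemma}

\begin{proof}
Assume $I=[-1,1]$, write $p=\sum_{t=0}^dc_tT_t$, and put $h=\lceil d/2\rceil$. By \eqref{eq:product}, $p=p_1T_h+p_0$, where
\[
  p_1=c_h+2\sum_{t=1}^{d-h}c_{h+t}T_t,\qquad
  p_0=\sum_{t<h}c_tT_t-\sum_{t=1}^{d-h}c_{h+t}T_{h-t}.
\]
Both polynomials have degree at most $h$. On $[-1,1]$, Cauchy--Schwarz and Parseval give
\[
  |p_1|^2\le4(h+1)\sum_{t\ge h}c_t^2\le16hB^2 .
\]
With $u=T_h(A)e_i$ and $v=p_1(A)e_j$, we have
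\[
  p(A)(j,i)=\langle v,u\rangle+p_0(A)(j,i).
\]
By Lemma~\ref{lem:mitm}, the last term costs $O^*(s^{\lceil d/4\rceil})$, because $\lceil h/2\rceil=\lceil d/4\rceil$. So does one value of $u$, of $v$, or of the function $w$ from Lemma~\ref{lem:cheb}.

Run Algorithm~\ref{alg:exc} and add $\Re\,p_0(A)(j,i)$. By Lemmas~\ref{lem:exc} and~\ref{lem:cheb}, the result is an unbiased estimate of $\Re\,p(A)(j,i)$ with variance at most $2\cdot4h^3\cdot16hB^2=128h^4B^2$. The walk makes at most $4sh$ steps in expectation, and each step needs $O(s)$ evaluations. The expected cost is thus $O^*(hs^{\lceil d/4\rceil+2})$. The imaginary part is obtained in the same way after multiplying $v$ by $\sqrt{-1}$.

For the trace, choose $i=j$ uniformly at random. The estimate then has mean $2^{-n}\tr[p(A)]$. Since $|p(A)(i,i)|\le B$, its variance is at most $129h^4B^2$. Fact~\ref{fact:mom} completes the proof. The factors hidden in $O^*$ come only from answering queries and storing sparse vectors, so they do not enter the query count.
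\end{proof}

\begin{theorem}\label{thm:sparse}
Let $f:I\to\R$ satisfy $|f|\le f_{\max}$, and let $0<\varepsilon\le f_{\max}$. Let $p$ be a given real polynomial of degree $d\ge1$ with $|f-p|\le\varepsilon$ on $I$. Given sparse access to an $s$-sparse Hermitian matrix $A\in\C^{2^n\times2^n}$ with spectrum in $I$, where $s\ge2$, a classical algorithm outputs, with probability $1-2^{-\poly(n)}$,
\[
  \frac1{2^n}\tr[f(A)]\pm2\varepsilon
  \qquad\text{in time}\qquad
  O^*\!\left(s^{\lceil d/4\rceil+2}\,d^5f_{\max}^2/\varepsilon^2\right).
\]
The same holds for any given entry of $f(A)$.
\end{theorem}

\begin{proof}
We have $\|f(A)-p(A)\|\le\varepsilon$. Apply Lemma~\ref{lem:poly} with $B=2f_{\max}$.
\end{proof}

Unlike \cite{EHL25}, we need $I$ to be an interval. This is the case in all of their applications.

\subsection{An algorithm for local Hamiltonians}

For a local Hamiltonian, we first sample a product of terms and then apply Algorithm~\ref{alg:exc} to that product.

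\begin{theorem}\label{thm:local}
Let $H=\sum_aH_a$ be $k$-local, with total interaction strength at most $1$ and spectrum in $I$. Let $p(x)=\sum_{t=0}^dc_tx^t$ be a given real polynomial with $d\ge1$ and $|f-p|\le\varepsilon\le\|p\|_1$ on $I$. A classical algorithm outputs, with probability $1-2^{-\poly(n)}$,
\[
  \frac1{2^n}\tr[f(H)]\pm2\varepsilon
  \qquad\text{in time}\qquad
  O^*\!\left(2^{k(\lceil d/4\rceil+2)}d^5\|p\|_1^2/\varepsilon^2\right).
\]
\end{theorem}

\begin{proof}
In time $O^*(2^{3k})$, compute positive numbers $\lambda_a\ge\|H_a\|$ whose sum $\lambda$ is at most $1+1/d$. Sample $t$ with probability $|c_t|/\|p\|_1$. Sample $B_1,\dots,B_t$ independently, each equal to $H_a/\lambda_a$ with probability $\lambda_a/\lambda$, and sample a uniform index $i$. Then
\begin{equation}\label{eq:local}
  \|p\|_1\operatorname{sgn}(c_t)\,\lambda^t\;\Re\bigl[(B_t\cdots B_1)(i,i)\bigr]
\end{equation}
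has mean $2^{-n}\tr[p(H)]$, and $\lambda^t\le e$.

If $t=0$, the matrix entry in \eqref{eq:local} is $1$. Otherwise put $h=\lceil t/2\rceil$, $u_r=B_r\cdots B_1e_i$ and $v=B_{h+1}\cdots B_te_i$, so that the entry is $\langle v,u_h\rangle$. Let $G$ be the union of the graphs of $B_1,\dots,B_h$, and let $w(x)=\sum_{r=0}^{h-1}|u_r(x)|^2$. Then $D\le h2^k$, $W\le h$ and $w(i)\ge1$. If $g(i)=0$, then $M_gu_0=0$ and
\[
  M_gu_r=B_rM_gu_{r-1}+[M_g,B_r]u_{r-1}.
\]
By Lemma~\ref{lem:comm}, $\|M_gu_h\|^2\le h\sum_{r=1}^h\|[M_g,B_r]u_{r-1}\|^2\le h\,\cE(g)$. Thus $u_h$ has Poincar\'e constant $h$.

Replace the real part in \eqref{eq:local} by the output of Algorithm~\ref{alg:exc}. The mean is unchanged, and the second moment is at most $e^2\|p\|_1^2(1+2d)$. An entry of a product of at most $h$ of the $B_r$ costs $O^*(2^{k\lceil h/2\rceil})$, by meeting in the middle. The walk makes at most $4h^22^k$ steps in expectation, and each step needs $O(h^22^k)$ such entries. Fact~\ref{fact:mom} gives the stated running time.
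\end{proof}

\subsection{Applications}

For $\kappa\ge2$ and $\varepsilon<1/2$, polynomials of uniform error $\varepsilon$ with the degrees in Table~\ref{tab:apps} are given in \cite[Appendix~A]{EHL25}; those for the exponential and the monomial are due to \cite{SV14}. Theorem~\ref{thm:sparse} therefore estimates each of the four normalized spectral sums to error $2\varepsilon$ in time $O^*(s^{d/4+3}d^5f_{\max}^2/\varepsilon^2)$. The last column will be used for the lower bounds. Its first three rows are also taken from \cite[Appendix~A]{EHL25}, and the fourth is the Jacobi--Anger expansion.

\begin{table}[H]
\centering\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{c|c|c|c}
\hline
$f(x)$ & $I$ & degree $d$ & Chebyshev coefficient $c_m$, $m\ge1$\\
\hline
$\log x$ & $[1/\kappa,1]$ & $\lceil\frac{\sqrt\kappa}2\log\frac2\varepsilon\rceil$ & $-2(-q)^m/m$\\
$1/x$ & $[1/\kappa,1]$ & $\lceil\frac{\sqrt\kappa}2\log\frac\kappa\varepsilon\rceil$ & $2\sqrt\kappa\,(-q)^m$\\
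$x^r$ & $[-1,1]$ & $\lceil\sqrt{2r\log(2/\varepsilon)}\rceil$ & $2^{1-r}\binom{r}{(r+m)/2}$ if $r+m$ is even, else $0$\\
$e^{-\beta x}$ & $[0,1]$ & $O(\sqrt{\beta\log(1/\varepsilon)}+\log(1/\varepsilon))$ & $2(-1)^me^{-\beta/2}\,\mathrm I_m(\beta/2)$\\
\hline
\end{tabular}
\caption{Here $q=(\sqrt\kappa-1)/(\sqrt\kappa+1)$, and $\mathrm I_m$ is the modified Bessel function, which is positive on $(0,\infty)$.}
\label{tab:apps}
\end{table}

For relative error, \cite{EHL25} approximate the logarithm uniformly to within $\varepsilon/\kappa$. That much accuracy is only needed near $x=1$, and a pointwise relative approximation has lower degree.

\begin{corollary}\label{cor:logdet}
Let $s,\kappa\ge2$ and $\varepsilon\in(0,1/2)$. Given sparse access to an $s$-sparse Hermitian matrix $A$ with spectrum in $[1/\kappa,1-1/\kappa]$, a classical algorithm outputs $\log\det(A)\pm\varepsilon|\log\det(A)|$ with probability $1-2^{-\poly(n)}$ in time
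\[
  O^*\!\left(s^{\frac18\kappa^{1/2-\varepsilon/4}\log(8/\varepsilon)+3}\poly(\kappa/\varepsilon)\right).
\]
\end{corollary}

\begin{proof}
Lemma~\ref{lem:rel} provides a polynomial $p$ of degree $d=\lceil\frac12\kappa^{1/2-\varepsilon/4}\log(8/\varepsilon)\rceil$ such that $|p(x)-\log x|\le\frac{3\varepsilon}4|\log x|$ on $[1/\kappa,1]$. The logarithms of the eigenvalues are all negative, so
\[
  |\tr[p(A)]-\log\det(A)|\le\tfrac{3\varepsilon}4|\log\det(A)|.
\]
Each of these logarithms is at most $-1/\kappa$, so $2^{-n}|\log\det(A)|\ge1/\kappa$. It remains to estimate $2^{-n}\tr[p(A)]$ to error $\varepsilon/(4\kappa)$, which Lemma~\ref{lem:poly} does with $B=2\log\kappa$.
\end{proof}

\section{A matching query lower bound for normalized spectral sums}\label{sec:lower}

Throughout this section, $m\ge4$, $b=4^\ell$ with $\ell\ge1$, and $k=\ell m$. Thus $2^k=b^{m/2}$.

\begin{definition}[Cycle pair]
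A \emph{cycle pair} of length $m$ consists of two real symmetric matrices $J_\sigma$, $\sigma=\pm1$, indexed by $\Z_m$. They are specified by real numbers $\alpha_t$ and $\beta_t>0$ through
\[
  J_\sigma(t,t)=\alpha_t,\qquad
  J_\sigma(t,t+1)=\beta_t\quad(0\le t\le m-2),\qquad
  J_\sigma(m-1,0)=\sigma\beta_{m-1}.
\]
All entries not determined by these rules and symmetry are zero.
\end{definition}

We turn any cycle pair into two distributions on sparse matrices that have the spectra of $J_+$ and $J_-$ and are hard to tell apart.

\subsection{The hard instances}

Partition the coordinates of $\F_2^k$ into blocks $S_0,\dots,S_{m-1}$ of size $\ell$. Let $V_t$ be the set of the $b$ pairs $(u,v)$ of vectors supported on $S_t$. For $y\in\F_2^k$, let $X^y$ be the translation $e_x\mapsto e_{x+y}$.

Choose a uniformly random symmetric matrix $M\in\F_2^{k\times k}$ and an independent uniform vector $a\in\F_2^k$. Put $z=a+\diag(M)$, where $\diag(M)$ is the vector of diagonal entries. Define
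\[
  \widetilde O_t=\frac1{\sqrt b}\sum_{(u,v)\in V_t}(-1)^{u\cdot v+a\cdot v}X^{u+Mv},
  \qquad
  O_t=\begin{cases}\widetilde O_t,&0\le t\le m-2,\\ \sigma X^z\widetilde O_{m-1},&t=m-1.\end{cases}
\]
These matrices are real, symmetric and $b$-sparse.

\begin{lemma}\label{lem:holonomy}
Every character $x\mapsto(-1)^{\xi\cdot x}$ is an eigenvector of each $O_t$ with eigenvalue $\pm1$. The product of its $m$ eigenvalues is $\sigma$.
\end{lemma}

\begin{proof}
Since $M$ is symmetric, the eigenvalue of $\widetilde O_t$ is
\[
  2^{-\ell}\sum_{(u,v)\in V_t}(-1)^{u\cdot(v+\xi)+v\cdot(a+M\xi)} .
\]
The sum over $u$ vanishes unless $v$ is the restriction $\xi_t$ of $\xi$ to $S_t$. The eigenvalue is therefore $(-1)^{\xi_t\cdot(a+M\xi)}$. In characteristic $2$, the off-diagonal terms of $\xi\cdot M\xi$ cancel in pairs, so
\[
  \sum_t\xi_t\cdot(a+M\xi)=\xi\cdot a+\xi\cdot M\xi=\xi\cdot z .
\]
The factor $\sigma X^z$ contributes $\sigma(-1)^{\xi\cdot z}$, which leaves $\sigma$.
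\end{proof}

Given a cycle pair, define a matrix on the vertex set $\Z_m\times\F_2^k$ by
\[
  B_\sigma=\sum_{t\in\Z_m}\Bigl(\alpha_t\,e_te_t^{\mathsf T}\otimes\Id
  +\beta_t\,(e_{t+1}e_t^{\mathsf T}+e_te_{t+1}^{\mathsf T})\otimes O_t\Bigr).
\]
We call $\{t\}\times\F_2^k$ \emph{layer} $t$. Finally, we give the vertices random names and random signs. Choose independent uniform permutations $\rho_t$ of $\F_2^k$ and independent uniform signs $\gamma(t,x)$, and set
\[
  A_\sigma\bigl((t,\rho_t(x)),(t',\rho_{t'}(x'))\bigr)
  =\gamma(t,x)\,\gamma(t',x')\,B_\sigma\bigl((t,x),(t',x')\bigr).
\]

\begin{lemma}\label{lem:spectrum}
For every outcome of the random choices, $A_\sigma$ is $(2b+1)$-sparse. It is conjugate to $J_\sigma\otimes\Id$ by an orthogonal matrix that preserves the layers.
\end{lemma}

\begin{proof}
A row has one diagonal entry and at most $b$ nonzero entries in each adjacent layer. Undo the names and signs, and apply the Fourier transform in every layer. This splits the matrix into one $m\times m$ block per character. By Lemma~\ref{lem:holonomy}, each block is the cycle with diagonal $\alpha_t$ and edge weights $\pm\beta_t$, where the signs multiply to $\sigma$. Conjugating by a diagonal sign matrix moves all the signs to the last edge, which gives $J_\sigma$.
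\end{proof}

\subsection{Hardness of finding the sign}

\begin{lemma}\label{lem:indist}
Suppose that an adaptive randomized algorithm with row queries to $A_\sigma$ outputs $\sigma$ with probability at least $2/3$, for both values of $\sigma$. Then it makes at least $\frac13b^{m/4-1}$ queries in the worst case.
\end{lemma}

\begin{proof}
Suppose that it makes $Q<\frac13b^{m/4-1}$ queries. We compare the real oracle with an ideal one that does not depend on $\sigma$.

\emph{Formal positions.} Let $\Gamma=\F_2^k\times\F_2^k\times\F_2\times\F_2^Q$, and draw independent uniform vectors $r_1,\dots,r_Q\in\F_2^k$. Define homomorphisms $\pi:\Gamma\to\F_2^k$ and $\chi:\Gamma\to\{\pm1\}$ by
\[
  \pi(u,v,\epsilon,\varphi)=u+Mv+\epsilon z+\sum_j\varphi_jr_j,
  \qquad
  \chi(u,v,\epsilon,\varphi)=(-1)^{a\cdot v}\sigma^{\epsilon}.
\]
Let $D_t=\{(u,v,\epsilon_t,0):(u,v)\in V_t\}$, where $\epsilon_t=1$ exactly when $t=m-1$. For $\delta=(u,v,\epsilon_t,0)\in D_t$, write $\sg(\delta)=(-1)^{u\cdot v}$. Then
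\begin{equation}\label{eq:formal}
  O_t=b^{-1/2}\sum_{\delta\in D_t}\sg(\delta)\chi(\delta)X^{\pi(\delta)} .
\end{equation}

We claim that every fixed nonzero $g=(u,v,\epsilon,\varphi)\in\Gamma$ satisfies
\begin{equation}\label{eq:kernel}
  \Pr[\pi(g)=0]\le2^{-k}.
\end{equation}
Note that $M,z,r_1,\dots,r_Q$ are independent. If $\varphi\ne0$ or $\epsilon=1$, then $\pi(g)$ is therefore uniform. Otherwise, suppose that $v_i=1$ for some $i$, and fix all entries of $M$ outside row and column $i$. For $j\ne i$, the bit $(Mv)_j$ is $M(j,i)$ plus a constant, and $M(i,i)$ occurs only in $(Mv)_i$. Hence $Mv$ is uniform. In the remaining case, $\pi(g)=u\ne0$. This proves \eqref{eq:kernel}.

\emph{The ideal oracle.} This oracle keeps a table of \emph{formal vertices} $(t,g)\in\Z_m\times\Gamma$, initially empty. Each has a name in $\F_2^k$ and a sign $\tilde\gamma(t,g)$. The sign is drawn uniformly when the vertex enters the table. The $j$-th query, to row $(t,y)$, is answered as follows.
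\begin{enumerate}
\item If no formal vertex in layer $t$ is named $y$, add $(t,g_j)$ with name $y$, where $g_j$ is the $j$-th unit vector of the factor $\F_2^Q$. Let $(t,g)$ be the formal vertex named $y$.
\item The \emph{formal neighbors} of $(t,g)$ are $(t+1,g+\delta)$ for $\delta\in D_t$ and $(t-1,g+\delta)$ for $\delta\in D_{t-1}$. Add the missing ones one at a time, each with a uniformly random name not yet used in its layer.
\item Return the row with diagonal entry $\alpha_t$ and, at the name of each formal neighbor $(t',g+\delta)$, the entry
\[
  \beta\,b^{-1/2}\sg(\delta)\,\tilde\gamma(t,g)\,\tilde\gamma(t',g+\delta).
\]
Here $\beta=\beta_t$ if $t'=t+1$, and $\beta=\beta_{t-1}$ if $t'=t-1$.
\end{enumerate}
Since $2b+1\le9b/4$, the table never has more than $Q(2b+1)<\frac34\,2^{k/2}$ elements. In particular, unused names always exist.

A \emph{collision} is a pair of distinct formal vertices $(t,g),(t,g')$ in the table with $\pi(g)=\pi(g')$. The ideal run does not use $M$, $a$, $\sigma$ or the $r_j$. Its final table is thus independent of $\pi$, and \eqref{eq:kernel} gives
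\begin{equation}\label{eq:collision}
  \Pr[\text{collision}]\le\frac12\cdot\frac9{16}\,2^k\cdot2^{-k}=\frac9{32}.
\end{equation}

\emph{The coupling.} The real oracle may sample names and signs lazily. When a vertex is first needed as a neighbor, it receives a uniform unused name and a uniform sign. When an unused name is queried, that name is assigned to a uniform unnamed vertex of the layer, together with a uniform sign.

We run both oracles with the same coins for the algorithm. Until the first collision, we maintain the following invariant: the named real vertices are exactly the images $(t,\pi(g))$ of the formal vertices in the table, the names agree, and
\[
  \gamma(t,\pi(g))=\chi(g)\,\tilde\gamma(t,g).
\]
In Step~1, the real oracle takes the vertex $(t,r_j)$ if it is unnamed, and otherwise draws a uniform unnamed vertex. This has the correct distribution, because $r_j$ has not been used before. The second case is a collision. In Step~2, a new formal vertex that causes no collision has an unnamed image, and the real oracle gives the image the same name. In both steps, the real oracle takes the sign $\chi(g)\tilde\gamma(t,g)$, which is uniform and independent of the past. From the first collision on, the real oracle uses fresh randomness.

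Without a collision, the $2b$ formal neighbors of a queried vertex have distinct images. By \eqref{eq:formal}, the real entry belonging to $\delta$ is then
\[
  \beta\,b^{-1/2}\sg(\delta)\cdot\chi(\delta)\chi(g)\chi(g+\delta)\cdot\tilde\gamma(t,g)\,\tilde\gamma(t',g+\delta).
\]
The middle product is $1$, so the two oracles give the same answer.

Neither the ideal run nor the collision event depends on $\sigma$. By \eqref{eq:collision}, the probabilities that the algorithm outputs $+1$ on $A_+$ and on $A_-$ differ by at most $9/32<1/3$. This is a contradiction.
\end{proof}

\subsection{Hardness of general spectral sums}

For a cycle pair with both spectra in $I$, define its \emph{gap} by
\[
  \Delta=\frac1m\bigl|\tr[f(J_+)]-\tr[f(J_-)]\bigr|.
\]
It remains to find cycle pairs with a large gap.

\begin{theorem}\label{thm:lower}
Let $f$ be continuous on $I$, let $m\ge4$ and $s\ge9$, and let $b$ be the largest power of $4$ with $2b+1\le s$. Suppose that $2^n\ge m\,b^{m/2}$, and that $\varepsilon>0$ satisfies one of the following conditions:
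\begin{enumerate}
\item[(a)] $\varepsilon\le E_{m-1}/(2m)$;
\item[(b)] $\varepsilon\le E_{m-1}/2-E_m$;
\item[(c)] the Chebyshev coefficients $c_j$ of $f$ are absolutely summable and $\varepsilon\le\frac12\bigl|\sum_{j\text{ odd}}c_{jm}\bigr|$.
\end{enumerate}
Suppose that a randomized algorithm outputs $2^{-n}\tr[f(A)]\pm\varepsilon$ with probability at least $2/3$, for every $s$-sparse symmetric $A\in\R^{2^n\times2^n}$ with spectrum in $I$. Then it makes at least
\[
  \tfrac13\,b^{m/4-1}\ \ge\ \tfrac13\,(s/8)^{m/4-1}
\]
row queries. The same bound holds for estimating a given diagonal entry of $f(A)$.
\end{theorem}

\begin{proof}
\emph{Choice of the cycle pair.} We show that in each case some cycle pair with spectra in $I$ has $\Delta\ge4\varepsilon$. In case (a), this is Lemma~\ref{lem:jacobi}.

In the other cases, assume $I=[-1,1]$ and take $\alpha_t=0$ and $\beta_t=1/2$. The eigenvalues of $J_\sigma$ are $\cos\theta$ for the $m$ angles $\theta$ with $e^{\mathrm im\theta}=\sigma$. Thus $\frac1m\tr[T_j(J_\sigma)]$ equals $\sigma^{j/m}$ if $m$ divides $j$, and $0$ otherwise. In case (c), this gives $\Delta=2|\sum_{j\text{ odd}}c_{jm}|\ge4\varepsilon$.

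In case (b), let $c$ be the coefficient of $T_m$ in the best degree-$m$ approximation of $f$. Dropping this term shows that $E_{m-1}\le E_m+|c|$. The approximating polynomial has gap $2|c|$, so
\[
  \Delta\ge2|c|-2E_m\ge2E_{m-1}-4E_m\ge4\varepsilon .
\]

\emph{The reduction.} The matrix $A_\sigma$ has dimension $N_0=m\,b^{m/2}$. Let $A$ be the direct sum of $\lfloor2^n/N_0\rfloor$ copies of $A_\sigma$, padded to dimension $2^n$ by $x_0\Id$ for a fixed $x_0\in I$. A row query to $A$ costs at most one row query to $A_\sigma$. By Lemma~\ref{lem:spectrum}, $A$ is $s$-sparse with spectrum in $I$, and $2^{-n}\tr[f(A)]$ depends only on $\sigma$. The copies occupy more than half of the indices, so the two possible values differ by more than $\Delta/2\ge2\varepsilon$. An estimate therefore reveals $\sigma$, and Lemma~\ref{lem:indist} applies. The maximality of $b$ gives $b\ge s/8$.

Finally, Lemma~\ref{lem:spectrum} shows that every diagonal entry of $f(A_\sigma)$ in layer $t$ equals $f(J_\sigma)(t,t)$. For some $t$, the two values of this entry differ by at least $\Delta$. This proves the last claim.
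\end{proof}

In cases (b) and (c), the hard matrices have rational entries whenever the endpoints of $I$ are rational. If $f$ has $\varepsilon$-approximate degree $d$, then $E_{d-1}>\varepsilon$, so case (a) applies with $m=d$ and error $\varepsilon/(2d)$. For $f=T_d$, case (c) applies with error $1/2$.

\subsection{Applications}

For each function in Table~\ref{tab:apps}, the nonzero coefficients $c_{jm}$ with $j$ odd have a common sign. Hence Theorem~\ref{thm:lower} applies to all four spectral sums whenever $|c_m|\ge2\varepsilon$. We work out the consequences for the logarithm and the inverse. Below, \emph{query complexity} means the supremum over $n$ of the number of queries needed for success probability $2/3$.

\begin{corollary}\label{cor:tight}
Consider estimating $2^{-n}\log\det(A)$ or $2^{-n}\tr[A^{-1}]$ to additive error $\varepsilon$, for $s$-sparse Hermitian $A$ with spectrum in $[1/\kappa,1]$.
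\begin{enumerate}
\item If $s\to\infty$, $\kappa\to\infty$ and $\log(1/\varepsilon)/\log\kappa\to\infty$, both problems have query complexity
\[
  s^{(1/8+o(1))\sqrt\kappa\log(1/\varepsilon)} .
\]
So does the relative-error problem of Corollary~\ref{cor:logdet}.
\item If $9\le s\le\poly(n)$, $2\le\kappa\le\polylog(n)$ and $\varepsilon=1/n$, both problems require $s^{\Omega(\sqrt\kappa\log n)}$ queries in dimension $2^n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $L=\log(1/\varepsilon)$. In part~1, the degrees in Table~\ref{tab:apps} and Lemma~\ref{lem:rel} are at most $(\frac12+o(1))\sqrt\kappa L$. The remaining factor in the query bound of Lemma~\ref{lem:poly} is $s^3\poly(\kappa/\varepsilon)=s^{O(L)}$. This gives the upper bounds.

For the lower bounds, fix $\eta\in(0,1)$ and let $m=\lfloor(1-\eta)L/\log(1/q)\rfloor$. Since $\log(1/q)\ge2/\sqrt\kappa$, we have $m\le\sqrt\kappa L$. In both parts $L/\log\kappa\to\infty$, so eventually
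\[
  \frac{|c_m|}2\ge\frac{q^m}m\ge\varepsilon\,\frac{e^{\eta L}}{\sqrt\kappa L}\ge\varepsilon\max\{1,\log\kappa\}.
\]
Thus case (c) of Theorem~\ref{thm:lower} applies.

In part~1, $\log(1/q)=(2+o(1))/\sqrt\kappa$ and $b=s^{1-o(1)}$. The lower bound is then $s^{(1-\eta-o(1))\sqrt\kappa L/8}$, and $\eta$ is arbitrary. For the relative-error problem, an $\varepsilon$-relative estimate gives the normalized log-determinant to additive error $\varepsilon\log\kappa$. On $[1/\kappa,1-1/\kappa]$, the logarithm has the same coefficients $c_m$, $m\ge1$, as on $[1/(\kappa-1),1]$. The same calculation therefore applies with $q$ defined from $\kappa-1$.

In part~2, take $\eta=1/2$. Then $m=\Theta(\sqrt\kappa\log n)$, so $m\,b^{m/2}\le2^n$ for large $n$. Moreover, $b\ge\max\{4,s/8\}\ge s^{2/5}$, and the claim follows.
\end{proof}

\appendix

\section{Two lemmas from approximation theory}

\subsection{Approximating the logarithm with relative error}

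We integrate the classical Chebyshev approximation of $1/x$, after slightly reducing the condition number.

\begin{lemma}\label{lem:rel}
Let $\kappa\ge2$ and $\varepsilon\in(0,1/2)$. There is an explicit polynomial $p$ of degree $d=\lceil\frac12\kappa^{1/2-\varepsilon/4}\log(8/\varepsilon)\rceil$ such that
\[
  |p(x)-\log x|\le\tfrac{3\varepsilon}4\,|\log x|\qquad\text{for all }x\in[1/\kappa,1].
\]
\end{lemma}

\begin{proof}
Put $\kappa'=\kappa^{1-\varepsilon/2}$. Let $\lambda(x)=1-\theta+\theta x$, where $\theta\in(0,1)$ is chosen so that $\lambda(1/\kappa)=1/\kappa'$. The function $F(y)=-\log(1-\theta+\theta e^{-y})$ is concave, with $F(0)=0$ and $F'(0)=\theta$. Thus $F(y)/y$ is nonincreasing on $(0,\log\kappa]$, from $\theta$ down to $\log\kappa'/\log\kappa=1-\varepsilon/2$. Taking $y=-\log x$ gives
\begin{equation}\label{eq:shift}
  (1-\varepsilon/2)|\log x|\le|\log\lambda(x)|\le|\log x|\qquad\text{on }[1/\kappa,1].
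\end{equation}

Let $\psi$ map $[1/\kappa',1]$ affinely onto $[-1,1]$, and put $R(t)=T_d(\psi(t))/T_d(\psi(0))$. With $q=(\sqrt{\kappa'}-1)/(\sqrt{\kappa'}+1)$, we have $|\psi(0)|=(q+1/q)/2$, and so $|T_d(\psi(0))|\ge q^{-d}/2$. On $[1/\kappa',1]$ it follows that
\[
  |R|\le2q^d\le2e^{-2d/\sqrt{\kappa'}}\le\varepsilon/4 .
\]
Since $R(0)=1$, the function $P(x)=\int_1^x(1-R(t))\,dt/t$ is a polynomial of degree $d$. For $x\in[1/\kappa',1]$ it satisfies
\[
  |P(x)-\log x|\le\int_x^1\frac{|R(t)|}t\,dt\le\frac\varepsilon4|\log x| .
\]
Set $p=P\circ\lambda$. Both $\log x$ and $\log\lambda(x)$ are nonpositive, so the claim follows from \eqref{eq:shift}.
\end{proof}

\subsection{Cycle pairs from equioscillation}

\begin{lemma}\label{lem:jacobi}
Let $f$ be continuous on $I$ and let $m\ge4$. There is a cycle pair of length $m$, with both spectra in $I$, such that
\[
  \bigl|\tr[f(J_+)]-\tr[f(J_-)]\bigr|\ge2E_{m-1}(f).
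\]
\end{lemma}

\begin{proof}
Let $p$ and $x_0<\dots<x_m$ be as in Fact~\ref{fact:equi}. Put $E=E_{m-1}$, $r=f-p$ and $\sigma_j=(-1)^{m-1-j}$. Replacing $f$ by $-f$ if necessary, we may assume that $r(x_j)=-\sigma_jE$ for all $j$.

\emph{A path with eigenvalues $x_1,\dots,x_{m-1}$.} Let $\omega(x)=\prod_{j=1}^{m-1}(x-x_j)$. For $1\le j\le m-1$, the sign of $\omega'(x_j)$ is $\sigma_j$. Put $w_j=C/|\omega'(x_j)|$, with $C>0$ chosen so that $\sum_jw_j=1$. Apply Gram--Schmidt to the Krylov sequence of $\diag(x_1,\dots,x_{m-1})$ starting at the vector $(\sqrt{w_j})_j$. This gives a symmetric tridiagonal matrix $K$ with positive off-diagonal entries. Its eigenvalues are the $x_j$, and its orthonormal eigenvectors $v_j$ satisfy $v_j(1)=\sqrt{w_j}$.

Let $\Pi>0$ be the product of the superdiagonal entries of $K$. By Cramer's rule, the $(1,m-1)$ entry of $(x-K)^{-1}$ is $\Pi/\omega(x)$. Taking residues gives $v_j(1)v_j(m-1)=\Pi/\omega'(x_j)$, so $v_j(m-1)=(\Pi/C)\,\sigma_j\sqrt{w_j}$. The squares of these numbers sum to $1$, which forces $\Pi=C$. Hence $v_j(m-1)=\sigma_j\sqrt{w_j}$.

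\emph{Closing the path.} For $\tau>0$, form $J_\sigma$ from $K$ by adding an index $0$ with
\[
  J_\sigma(0,0)=\alpha,\qquad J_\sigma(0,1)=\sqrt\tau/2,\qquad J_\sigma(0,m-1)=\sigma\sqrt\tau/2 .
\]
The new index is coupled to $v_j$ with strength $\sqrt{\tau w_j}$ if $\sigma_j=\sigma$, and with strength $0$ otherwise. Therefore
\[
  \det(x-J_\sigma)=\omega(x)R_\sigma(x),\qquad
  R_\sigma(x)=x-\alpha-\tau\sum_{\substack{1\le j\le m-1\\ \sigma_j=\sigma}}\frac{w_j}{x-x_j}.
\]
On each of the open intervals into which its poles cut $\R$, the function $R_\sigma$ increases from $-\infty$ to $+\infty$.

Choose $\alpha$ so that $R_{-\sigma_0}(x_0)=0$. Then $\alpha$ is an affine function of $\tau$, equal to $x_0$ at $\tau=0$. Let $y_0$ be the leftmost zero of $R_{\sigma_0}$. For $1\le j\le m-1$, let $y_j$ be the first zero of $R_{\sigma_j}$ to the right of its pole $x_j$. With $j$ ranging over $0,\dots,m-1$, the spectrum of $J_\sigma$ is the multiset
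\begin{equation}\label{eq:spec}
  \{y_j:\sigma_j=\sigma\}\cup\{x_j:\sigma_j=-\sigma\}.
\end{equation}
By definition, $y_j>x_j$ for $j\ge1$. We also have $y_0>x_0$. Indeed, $\omega(x_0)$ has sign $\sigma_0$, so the partial fraction expansion of $1/\omega$ gives
\[
  R_{\sigma_0}(x_0)=R_{\sigma_0}(x_0)-R_{-\sigma_0}(x_0)=-\frac{\tau\sigma_0C}{\omega(x_0)}<0 .
\]

\emph{Choice of $\tau$.} For $0\le j\le m-1$, the points $y_j$ and $x_{j+1}$ lie in the same pole-free interval of $R_{\sigma_j}$. Hence $y_j\le x_{j+1}$ if and only if $R_{\sigma_j}(x_{j+1})\ge0$. Each of these $m$ quantities is affine in $\tau$ and positive at $\tau=0$. They cannot all stay nonnegative for every $\tau>0$. If they did, the spectra would remain in $[x_0,x_m]$, although $\|J_\sigma\|\ge\sqrt\tau/2$. Let $\tau$ be the first value at which one of them vanishes. Then $x_j<y_j\le x_{j+1}$ for all $j$, with equality for at least one $j$. In particular, both spectra lie in $I$.

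\emph{The gap.} A closed walk of length less than $m$ cannot wind around the cycle, so it crosses the edge $\{m-1,0\}$ an even number of times. Hence $\tr[p(J_+)]=\tr[p(J_-)]$. By \eqref{eq:spec},
\[
  \tr[f(J_+)]-\tr[f(J_-)]
  =\sum_{j=0}^{m-1}\sigma_j\bigl(r(y_j)-r(x_j)\bigr)
  =\sum_{j=0}^{m-1}\bigl(\sigma_jr(y_j)+E\bigr).
\]
Every term is nonnegative, because $|r|\le E$ on $I$. A term with $y_j=x_{j+1}$ equals $2E$.
\end{proof}

\end{document}
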